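\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tL}{\mathsf t}
\newcommand{\xL}{\mathsf x}
\newcommand{\ab}{\mathbf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\mus}{\mu_{\mathrm s}}
\newcommand{\nav}{\sum_{0<\lambda_j<\infty}}
\allowdisplaybreaks

\begin{document}
\title[Well-posedness of Poiseuille flow]{Global well-posedness of finite energy Poiseuille flow between two walls for the full Ericksen--Leslie model}
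\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Poiseuille flow of the hyperbolic--parabolic Ericksen--Leslie model on a bounded interval. For general Leslie coefficients and all data of finite energy, we prove that a global conservative solution exists, is unique, and depends continuously on the data, even after cusp singularities form. Each wall may be nonslip, stress-free or of Navier type, with strong, weak or no anchoring. The existence part proves a conjecture of Chen, Hu and Zhang.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Ericksen \cite{Eri} and Leslie \cite{Les} describes a nematic liquid crystal by a velocity $\mathbf u$ and a unit director $\mathbf n$. When the inertia of the director is retained, $\mathbf n$ obeys a quasilinear wave equation. For a Poiseuille flow $\mathbf u=(0,0,u)$, $\mathbf n=(\sin\theta,0,\cos\theta)$, the model reduces to
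\begin{equation}\label{sys}
\begin{cases}
u_t=(g(\theta)u_x+h(\theta)\theta_t)_x,\\
\theta_{tt}+\gamma_1\theta_t=c(\theta)(c(\theta)\theta_x)_x-h(\theta)u_x;
\end{cases}
\end{equation}
see \cite{CHL}. The density and the inertia constant have been set to one by rescaling $u$ and the coefficients. We write
\[
J=gu_x+h\theta_t,\qquad b=\gamma_1-\frac{h^2}{g},\qquad k=\frac hg,\qquad \sigma=\frac1g,\qquad \kappa=\frac{c'}{4c},
\]
so that $J$ is the shear stress. We assume only that
\begin{equation}\label{coef}
c,g,h\in C^2(\R),\qquad 0<C_L\le c,\,g,\,b\le C_U<\infty .
\end{equation}
This holds for all Frank and Leslie coefficients satisfying the usual physical relations \cite{CHL,CLS}.

Smooth solutions of \eqref{sys} can form cusps in finite time \cite{CHL,CS}, so a global theory must deal with weak solutions. On the whole line, Chen, Huang and Liu \cite{CHL} constructed global weak solutions for $g=h=1$, $\gamma_1=2$. Chen, Liu and Sofiani \cite{CLS} treated general coefficients on the line, assuming that initially $u\in H^1$ and $J/g\in H^1\cap L^1$. On a bounded interval, Chen, Hu and Zhang \cite{CHZ} gave an existence theorem for $g=h=1$, $\gamma_1=2$, with nonslip or stress-free walls, assuming that initially $u\in H^1$ and $J$ is H\"older continuous. They conjectured that it extends to \eqref{sys}. We know of no earlier uniqueness or stability theorem for \eqref{sys} beyond the formation of cusps, even for constant $g$ and $h$.

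We work on $I=[0,\pi]$. At each wall $x=j\pi$, $j=0,1$, we choose the following conditions independently.
\begin{itemize}
\item For the velocity, $u=(-1)^j\lambda_jJ$ with a slip length $\lambda_j\in[0,\infty]$. This is the nonslip condition if $\lambda_j=0$ and the Navier condition if $0<\lambda_j<\infty$. For $\lambda_j=\infty$ it means the stress-free condition $J=0$.
\item For the director, either strong anchoring $\theta=\vartheta_j$ with a constant $\vartheta_j$, or weak anchoring $c^2(\theta)\theta_x=(-1)^jB_j'(\theta)$ with a surface energy $0\le B_j\in C^2(\R)$. The latter includes the Neumann and Robin conditions of \cite{CHZ}. At a strongly anchored wall we put $B_j=0$.
\end{itemize}

\subsection{Main result}
The initial data are
\begin{equation}\label{data}
u(0)=u_0\in L^2(I),\qquad \theta(0)=\theta_0\in H^1(I),\qquad \theta_t(0)=\theta_1\in L^2(I),
\end{equation}
with $\theta_0(j\pi)=\vartheta_j$ at strongly anchored walls. We write $\|\cdot\|_p$ for the norm of $L^p(I)$.

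\begin{theorem}\label{main}
Assume \eqref{coef} and \eqref{data}, and impose any of the boundary conditions above.
\begin{enumerate}
\item[(a)] The problem has exactly one conservative solution on $[0,\infty)\times I$, in the sense of Definition \ref{def}.
\item[(b)] For every $T>0$,
\[
\theta\in C^{1/2}([0,T]\times I),\qquad J\in L^1(0,T;C(I)),\qquad \sqrt t\,J\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]
If $u_0\in H^1$ vanishes at the nonslip walls, then the factor $\sqrt t$ can be dropped and $u\in L^\infty(0,T;H^1)$. The energy
\[
\mathcal E(t)=\frac12\int_I(u^2+\theta_t^2+c^2\theta_x^2)\,dx+B_0(\theta(t,0))+B_1(\theta(t,\pi))
\]
satisfies
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^t\Big\{\int_I(\sigma J^2+b\theta_t^2)\,dx+\nav\frac{u^2(s,j\pi)}{\lambda_j}\Big\}ds\le\mathcal E(0).
\end{equation}
\item[(c)] Two conservative solutions with the same boundary conditions satisfy
\begin{equation}\label{lip}
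\sup_{t\le T}\|\theta-\hat\theta\|_2+\|u-\hat u\|_{L^2((0,T)\times I)}\le Cd_0,\qquad \sup_{t\le T}\|\theta-\hat\theta\|_\infty\le Cd_0^{1/2},
\end{equation}
where $d_0=\|u_0-\hat u_0\|_2+\|\theta_0-\hat\theta_0\|_{H^1}+\|\theta_1-\hat\theta_1\|_2$. The constant depends only on $T$, the coefficients, the boundary conditions and a bound for the norms of the data.
\end{enumerate}
\end{theorem}

We now define conservative solutions. The second equation in \eqref{sys} is the case $F=J$ of
\begin{equation}\label{wave}
\theta_{tt}-c(c\theta_x)_x+b\theta_t+kF=0 .
\end{equation}
Extend $\theta$ and $F$ to even $2\pi$-periodic functions of $x$, and let $\T=\R/2\pi\mathbb Z$. Every point $j\pi$, $j\in\mathbb Z$, is then a wall, with the conditions indexed by $j$ modulo $2$. Put
\[
R=\theta_t+c\theta_x,\qquad S=\theta_t-c\theta_x,\qquad R_0=\theta_1+c(\theta_0)\theta_0',\qquad \cL f=f_t-(c(\theta)f)_x .
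\]
Since $S(t,x)=R(t,-x)$, the function $R$ describes both wave families. Between the walls a smooth solution satisfies $\cL1=G_0$, $\cL R=G_1$ and $\cL(R^2)=G_2$, where
\begin{gather*}
G_0=-2\kappa(R-S),\qquad G_1=-\kappa(R-S)^2-\tfrac b2(R+S)-kF,\\
G_2=2\kappa RS(R-S)-bR(R+S)-2kFR .
\end{gather*}
For $\lambda\in\{0,\infty\}$ let $V_\lambda=\{\phi\in H^1(I):\phi(j\pi)=0\text{ whenever }\lambda_j=\lambda\}$. Local integrability in time always includes $t=0$.

\begin{definition}\label{def}
Given $F\in L^2_{\rm loc}$, a pair $(\theta,\mu)$ is a \emph{conservative solution of \eqref{wave}} if (i)--(iii) hold.
\begin{enumerate}
\item[(i)] The function $\theta$ is continuous, $\theta_t,\theta_x\in L^\infty_{\rm loc}([0,\infty);L^2(I))$, $\theta(0)=\theta_0$, and $\theta=\vartheta_j$ at strongly anchored walls. For every $\varphi\in C^1_c([0,\infty)\times I)$ vanishing at those walls,
\begin{multline}\label{weak}
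\int_0^\infty\!\!\int_I\big[\theta_t\varphi_t-c^2\theta_x\varphi_x-(cc'\theta_x^2+b\theta_t+kF)\varphi\big]dx\,dt+\int_I\theta_1\varphi(0,x)\,dx\\
=\sum_{j=0,1}\int_0^\infty(B_j'(\theta)\varphi)(t,j\pi)\,dt .
\end{multline}
\item[(ii)] We have $\mu=\mu^t\,dt$, where $\mu^t$ is a weakly continuous family of nonnegative periodic Radon measures with $\mu^0=R_0^2\,dx$. For a.e.\ $t$, $\mu^t=R^2dx+\mus^t$, where $\mus^t$ is singular and $c'(\theta)\mus^t=0$.
\item[(iii)] We have $RS(R-S)\in L^1_{\rm loc}$ and, with $\mus=\mus^t\,dt$,
\begin{equation}\label{balance}
\cL\mu=G_2-b\mus-4\sum_{j\in\mathbb Z}\partial_t\big[B_j(\theta(t,j\pi))\big]\delta_{j\pi}\qquad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}
\end{enumerate}
A triple $(u,\theta,\mu)$ is a \emph{conservative solution of \eqref{sys}} if (i)--(iii) hold with $F=J$ and
\begin{enumerate}
\item[(iv)] $u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);V_0)$, $u(0)=u_0$, and
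\begin{equation}\label{uweak}
\frac d{dt}\int_Iu\psi\,dx+\int_IJ\psi_x\,dx+\nav\frac{(u\psi)(t,j\pi)}{\lambda_j}=0\qquad\text{for all }\psi\in V_0 .
\end{equation}
\end{enumerate}
\end{definition}

By approximation, \eqref{weak} also holds for continuous $H^1$ test functions. It implies that $R$ is weakly continuous in time with values in $L^2(\T)$, with $R(0)=R_0$. For a smooth solution, (ii) and (iii) hold with $\mu^t=R^2dx$.

For the variational wave equation $\theta_{tt}=c(c\theta_x)_x$ on the line, conservative solutions were constructed by Bressan and Zheng \cite{BZ}; see also Holden and Raynaud \cite{HR}. Bressan, Chen and Zhang \cite{BCZ} proved their uniqueness, and Bressan and Chen \cite{BC} found a metric in which the flow is Lipschitz. Conditions (ii) and (iii) are those of \cite{BCZ}, with damping, forcing and wall terms added. As in that paper, we do not claim uniqueness among all weak solutions.

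We use the characteristic coordinates of \cite{BZ}, continued by reflection at the walls as in \cite{CHZ}. From \cite{CHL,CLS} we take the use of $J$ and of a potential $v$ with $v_x=u$, $v_t=J$. We also take from them the idea of gaining regularity for $J$ by trading $\theta_{tt}$ for space derivatives.

The main difficulty is that $J$ is not Lipschitz. It is evaluated along characteristics that depend on the solution, so two solutions cannot be compared directly. We remove $J$ from the characteristic equations by a change of unknown that involves only its integral along characteristics. We then express this integral through $v$ and $\theta$. This allows the comparison to be closed one derivative below the energy level. All parabolic bounds in the proof are energy estimates, so variable coefficients and Navier walls need no heat kernel.

\begin{remark}
The construction in the arXiv version of \cite{CHZ} seeks $J$ in a H\"older space. At a nonslip, strongly anchored wall this is not possible in general: Proposition \ref{unb} gives data allowed there for which $J$ is unbounded. The cause is the boundary integral called $L_0$ in \cite[Section 3.2]{CHZ}. We use no result of that paper, and Theorem \ref{main} supplies global existence in this case too.
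\end{remark}

\subsection{Structure of this paper}
Section \ref{S2} treats \eqref{wave} for a given $F$. Section \ref{S3} proves existence and part (b) of Theorem \ref{main}. Section \ref{S4} proves uniqueness and part (c). Section \ref{S5} contains the example with unbounded stress. Constants may always depend on the coefficients and the boundary conditions.

\section{The wave equation with a given stress}\label{S2}

In this section $F\in L^2_{\rm loc}\cap L^1_{\rm loc}([0,\infty);C(\T))$ is even in $x$.

\subsection{The semilinear system}
Fix an even, $2\pi$-periodic, locally integrable weight $w\ge1+R_0^2$. Let $\bar x$ be the inverse of $x\mapsto\int_0^xw$, and let $\ell=\int_0^{2\pi}w$. A point of $\Sigma=\{(X,Y):X+Y\ge0\}$ will represent the intersection of the backward characteristic from $\bar x(X)$ with the forward characteristic from $-\bar x(Y)$. The walls correspond to the lines $L_j=\{X-Y=j\ell\}$.

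Write $f^*(X,Y)=f(Y,X)$, and call $f$ \emph{periodic} if $f(X+\ell,Y-\ell)=f(X,Y)$. We put $R=\beta/\alpha$, the classical substitution that linearizes a Riccati equation. On $\Sigma$, coefficients are evaluated at $\Theta$, and functions of $(t,x)$ at $\Psi$.

\begin{definition}
A \emph{characteristic solution} consists of locally Lipschitz functions $\Psi=(\tL,\xL)$ and $\Theta$, and a locally bounded function $\ab=(\alpha,\beta)^T$ on $\Sigma$, with the following properties. The functions $\tL$, $\xL-2\pi X/\ell$, $\Theta$, $\ab$ are periodic, $(\tL^*,\xL^*,\Theta^*)=(\tL,-\xL,\Theta)$, and
\begin{equation}\label{pos}
\tL_X=\alpha^2,\qquad \xL_X=c\alpha^2,\qquad \Theta_X=\alpha\beta .
\end{equation}
For a.e.\ $X$, the function $\ab(X,\cdot)$ is right continuous, and between the lines $L_j$ it is absolutely continuous with
\begin{equation}\label{ode}
\alpha_Y=-\kappa N\alpha^*,\qquad \beta_Y=-\kappa N\beta^*-\Big(\frac b2N+kF\alpha\alpha^*\Big)\alpha^*,\qquad N:=\alpha\beta^*+\alpha^*\beta .
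\end{equation}
Its limits $\ab_-$ from below and $\ab_+$ from above on $L_j$ satisfy $\ab_+=\mathcal R_j\ab_-$, where
\begin{equation}\label{jump}
\mathcal R_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \text{(strong anchoring)},\qquad
\mathcal R_j=\begin{pmatrix}1&0\\-2B_j'/c&1\end{pmatrix}\ \text{(weak anchoring)}.
\end{equation}
On $Y=-X$ we have $\tL=0$, $\xL=\bar x(X)$, $\Theta=\theta_0(\bar x)$ and $\ab=\sqrt{\bar x'/(2c)}\,(1,R_0(\bar x))^T$.
\end{definition}

By symmetry, $\tL_Y=\alpha^{*2}$, $\xL_Y=-c\alpha^{*2}$ and $\Theta_Y=\alpha^*\beta^*$. These identities and \eqref{pos} hold along every coordinate line, because $\ab$ is continuous in $Y$ with values in $L^1_{\rm loc}(dX)$. Integrating them gives
\begin{equation}\label{time}
2C_L\tL\le\bar x(X)+\bar x(Y)\le2C_U\tL .
\end{equation}
Thus $X+Y$ is bounded on $\{\tL\le T\}$, and $\Psi$ is proper.

On $L_j$, the reflection $(X,Y)\mapsto(Y,X)$ coincides with a translation by periods. Hence $\xL=j\pi$ there, and the limit of $\ab^*$ from below is $\ab_+$. Along $L_j$ we therefore have
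\begin{equation}\label{wall}
d\tL=2\alpha^2dX,\qquad d\Theta=\alpha(\beta_-+\beta_+)\,dX,\qquad c(\beta_+^2-\beta_-^2)\,dX=-2\,dB_j(\Theta).
\end{equation}
In particular, $\Theta=\vartheta_j$ on $L_j$ under strong anchoring.

The quantities $(P_0,P_1,P_2)=(\alpha^2,\alpha\beta,\beta^2)$ are analogous to the variables of \cite{HR}. Between the lines $L_j$ they satisfy
\begin{equation}\label{quad}
\begin{aligned}
(cP_0)_Y&=2c\kappa(P_0P_1^*-P_1P_0^*),\\
(cP_1)_Y&=-c\kappa(P_2P_0^*-2P_1P_1^*+P_0P_2^*)-\tfrac{cb}2(P_1P_0^*+P_0P_1^*)-ckFP_0P_0^*,\\
(cP_2)_Y&=2c\kappa(P_2P_1^*-P_1P_2^*)-cb(P_2P_0^*+P_1P_1^*)-2ckFP_1P_0^* .
\end{aligned}
\end{equation}
We will use the following observation twice. Suppose that $P_0\ge0$, $P_1^2=P_0P_2$, and
\begin{equation}\label{cond}
P_1=RP_0\ \text{ a.e.\ on }\{P_0P_0^*>0\},\qquad \kappa P_2P_0^*=0\ \text{ a.e.\ on }\{P_0=0\}.
\end{equation}
Then \eqref{quad} is equivalent to
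\begin{equation}\label{quad2}
(cP_i)_Y=cP_0^*P_0G_i\quad(i=0,1),\qquad (cP_2)_Y=cP_0^*\big(P_0G_2-bP_2\mathbf 1_{\{P_0=0\}}\big).
\end{equation}
This is immediate where $P_0P_0^*>0$. Where $P_0P_0^*=0$, condition \eqref{cond} and its reflection show that every term on the right of \eqref{quad} vanishes, except possibly $-cbP_2P_0^*$.

Finally, suppose that $\Psi(X_1,Y_1)=\Psi(X_2,Y_2)$ with $X_1\le X_2$. Join the two points by coordinate segments through $(X_2,Y_1)$. Along this path $\tL$ is monotone if $Y_1\le Y_2$, and $\xL$ is monotone otherwise. In both cases $\alpha=0$ a.e.\ on the first segment and $\alpha^*=0$ a.e.\ on the second. So the fibers of $\Psi$ are connected, and $\Theta$ is constant on them. By the area formula almost every fiber is finite, hence has at most one point. We may thus change variables by
\begin{equation}\label{jac}
dx\,dt=2c\,\alpha^2\alpha^{*2}\,dX\,dY .
\end{equation}

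\subsection{A priori bounds and global existence}

\begin{lemma}\label{apriori}
On $\{\tL\le T\}$, every characteristic solution satisfies
\[
|\Theta|\le C,\qquad \int_0^\ell\sup_Y|\ab|^2\,dX\le C,\qquad |\ab|\le C\exp\Big(C\int_0^T\|F\|_\infty\,dt\Big).
\]
Here $C$ depends only on bounds for $T$, $\ell$, $\|\theta_0\|_\infty$ and $\|F\|_{L^2((0,T)\times I)}$.
\end{lemma}

\begin{proof}
By \eqref{coef}, $k$ is bounded and $b\ge C_L$. Hence \eqref{quad} gives
\[
(c\beta^2)_Y+(c\beta^{*2})_X=-cbN^2-2ckF\alpha\alpha^*N\le CF^2\alpha^2\alpha^{*2}.
\]
Integrate over the triangle $\{(X',Y')\in\Sigma:X'\le X,\ Y'\le Y\}$. It meets a bounded number of lines $L_j$, each in a segment starting on the initial line. By \eqref{wall} and $B_j\ge0$, the jumps on such a segment contribute at most $4B_j(\theta_0(j\pi))$. With \eqref{jac} we obtain $\int_{-X}^Y\beta^{*2}dY'\le C$. Also $\int_{-X}^Y\alpha^{*2}dY'=\tL\le T$. Thus $\Theta$ is bounded, and so are all coefficients and the matrices $\mathcal R_j$.

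Now \eqref{ode} gives $|\ab_Y|\le C|\ab^*|^2|\ab|+C|F||\alpha|\alpha^{*2}$. Since $\alpha^{*2}dY=d\tL$, Gronwall's inequality yields the third bound. Treating the last term as a source instead, it yields
\[
\sup_Y|\ab|^2\le C+C\Big(\int|F||\alpha|\alpha^{*2}dY\Big)^2\le C+CT\int F^2\alpha^2\alpha^{*2}dY .
\]
The second bound follows from \eqref{jac}.
\end{proof}

\begin{lemma}\label{smooth}
If $F$ is smooth, there is a unique characteristic solution. The set $\{\tL\le\tau\}$ and the solution on it depend only on the values of $F$ for $t\le\tau$.
\end{lemma}

\begin{proof}
Suppose the solution is known for $X+Y\le s$. On the strip $s\le X+Y\le s+\eta$, with $\eta<\ell$, consider periodic functions $\ab$ that are bounded by $K_1$ and $K_2$-Lipschitz in $Y$ between the lines $L_j$. Given $\ab$, put
\[
\Theta^\sharp=\theta_0(\bar x(X))+\int_{-X}^Y\alpha^*\beta^*\,dY',\qquad \Theta=\tfrac12\big(\Theta^\sharp+(\Theta^\sharp)^*\big).
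\]
Define $\tL$ and then $\xL$ in the same way from their $Y$-equations, antisymmetrizing for $\xL$. In the supremum norm these three functions depend on $\ab$ with Lipschitz constant $O(\eta)$. Define a new $\ab$ by integrating the right sides of \eqref{ode} in $Y$ and applying \eqref{jump} at the crossing, if there is one. For suitable $K_1,K_2$ and small $\eta$ this map is a contraction.

We check \eqref{pos} at the fixed point. The expressions
\[
(\alpha^2)_Y=-2\kappa N\alpha\alpha^*,\qquad (\alpha\beta)_Y=-\kappa N^2-\Big(\frac b2N+kF\alpha\alpha^*\Big)\alpha\alpha^*
\]
are invariant under $*$. By periodicity, so is the measure formed by the jumps of $\alpha\beta$. Hence the forms $\alpha^2dX+\alpha^{*2}dY$ and $\alpha\beta\,dX+\alpha^*\beta^*dY$ are closed. On the initial line they restrict to $0$ and $d\theta_0(\bar x)$, so they equal $d\tL$ and $d\Theta$. The first equation of \eqref{quad} now holds. Its right side is odd under $*$, and the same argument gives $d\xL=c\alpha^2dX-c\alpha^{*2}dY$.

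The supremum bounds of Lemma \ref{apriori} use only triangles inside the domain of the solution. They allow us to continue to all of $\Sigma$. The contraction estimate also gives uniqueness on any symmetric periodic union of such triangles, in particular on $\{\tL\le\tau\}$. This proves the last assertion.
\end{proof}

\subsection{Inverse transformation}
Put $Y^t(X)=\max\{Y:\tL(X,Y)\le t\}$ and $y(t,X)=\xL(X,Y^t(X))$. Since $\xL$ is constant on any vertical segment where $\tL$ is constant, $y$ is continuous and $\xL=y(\tL,X)$. Also $y(t,X+\ell)=y(t,X)+2\pi$, so $\Psi$ maps onto $[0,\infty)\times\R$. Therefore $\theta\circ\Psi=\Theta$ defines a continuous, even, periodic function $\theta$, and $y_t=-c(\theta(t,y))$.

\begin{lemma}\label{inverse}
Let $\mu^t$ be the image of $2c\beta^2(X,Y^t(X))\,dX$ under $y(t,\cdot)$. Then $(\theta,\mu)$ is a conservative solution of \eqref{wave}. For a.e.\ $t$, the corresponding images of $2c\alpha^2dX$ and $2c\alpha\beta\,dX$ are $dx$ and $R\,dx$. With $C$ as in Lemma \ref{apriori},
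\begin{equation}\label{two}
\sup_{t\le T}\Big(\|\theta\|_\infty+\int_\T R^2dx\Big)+\operatorname*{ess\,sup}_x\int_0^TR^2dt\le C .
\end{equation}
In particular, $\theta$ is bounded in $C^{1/2}([0,T]\times I)$.
\end{lemma}

\begin{proof}
For a test function $\varphi$, put $\tilde\varphi=\varphi\circ\Psi$. By \eqref{jac} and integration by parts,
\[
\iint\theta\varphi_x\,dx\,dt=\iint\Theta(\tilde\varphi_X\tL_Y-\tilde\varphi_Y\tL_X)\,dX\,dY=-\iint\tilde\varphi\,\alpha\alpha^*(\alpha^*\beta-\alpha\beta^*)\,dX\,dY .
\]
In the same way $\iint\theta\varphi_t\,dx\,dt=-\iint\tilde\varphi\,c\alpha\alpha^*N\,dX\,dY$. Both integrands vanish where $\alpha\alpha^*=0$. Hence $\theta\in H^1_{\rm loc}$, with $R=\beta/\alpha$ and $S=\beta^*/\alpha^*$ where $\alpha\alpha^*\ne0$. By \eqref{jac}, also $RS\in L^2_{\rm loc}$.

Since $dt=P_0^*dY$ on vertical lines, the three families of image measures, integrated in $t$, are $\Psi_\#(2cP_iP_0^*\,dX\,dY)$. For $i=0,1$ these are $dx\,dt$ and $R\,dx\,dt$. For $i=2$, the set $\{\alpha\ne0\}$ contributes $R^2dx\,dt$, and $\{\alpha=0\}$ contributes a singular measure $\mus$. Almost everywhere on $\{\alpha=0\}$ we have $0=\alpha_Y=-\kappa\beta\alpha^{*2}$. This gives \eqref{cond} and $c'(\theta)\mus=0$.

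For smooth $\phi$, the difference $\int\phi\,d\mu^t-\int\phi\,d\mu^0$ is the mass that the measure $\partial_Y(2c\beta^2\phi(\xL))$ gives to $\{\tL\le t\}$. Every term of this measure, including the jumps, has a factor $\alpha$ or $\alpha^*$. It therefore charges no level set of $\tL$, and $\mu^t$ is weakly continuous.

Now use $\tilde\varphi_Y=(\varphi_t-c\varphi_x)P_0^*$, \eqref{quad2} and \eqref{wall}. Integrating $\partial_Y(2cP_2\tilde\varphi)$ over $\Sigma$ gives \eqref{balance}. For $\varphi$ as in \eqref{weak}, extended evenly and periodically, integrating $\partial_Y(2cP_1\tilde\varphi)$ over $0\le X\le\ell$ gives
\[
\int_0^\infty\!\!\int_\T\big[R(\varphi_t-c\varphi_x)+G_1\varphi\big]dx\,dt+\int_\T R_0\varphi(0,x)\,dx=2\sum_{j=0,1}\int_0^\infty(B_j'(\theta)\varphi)(t,j\pi)\,dt .
\]
By parity this is twice \eqref{weak}.

Lemma \ref{apriori} bounds $\theta$ and $\mu^t(\T)$. Each curve $y(\cdot,X)$ spends time at most $|E|/C_L$ in an interval $E$. So the same lemma gives $\int_0^T\mu^t(E)\,dt\le C|E|$, and \eqref{two} follows.
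\end{proof}

\subsection{Dependence on the stress}
Define
\begin{equation}\label{Phi}
\Phi(X,Y)=\int_0^{\tL(X,Y)}F(s,y(s,X))\,ds,\qquad \tilde\beta=\beta+k\Phi\alpha,\qquad \tilde\ab=(\alpha,\tilde\beta)^T .
\end{equation}
Consider a second characteristic solution, marked by hats. Its data and forcing may differ, but the weight $w$ is the same. Write $\Delta f=f-\hat f$, and set
\[
e(\tau)=\sup_{\{\tL=\tau\}}|\Delta\Phi|,\qquad
d(\tau)=\sup_{\{\tL\le\tau\}}|\Delta\Theta|+\Big(\int_0^\ell\sup_{Y\le Y^\tau(X)}|\Delta\tilde\ab|^2dX\Big)^{1/2}.
\]

\begin{lemma}\label{wavestab}
For $\tau\le T$,
\[
d(\tau)\le C\big(d(0)+\|e\|_{L^2(0,\tau)}\big),\qquad |\Delta\tL|+|\Delta\xL|\le C\sqrt\tau\,d(\tau)\quad\text{on }\{\tL\le\tau\}.
\]
Here $C$ depends only on bounds for $T$ and $\ell$, and for $\ab,\Theta,\Phi,\hat\ab,\hat\Theta,\hat\Phi$ on $\{\tL\le T\}$.
\end{lemma}

\begin{proof}
Since $\Phi_Y=F\alpha^{*2}$, the forcing cancels from the equation for $\tilde\beta$:
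\[
\tilde\beta_Y=-\kappa N\beta^*-\tfrac b2N\alpha^*+\alpha^*\Phi\,(k'\alpha\beta^*-k\kappa N).
\]
Moreover,
\[
\beta^*=\tilde\beta^*-k\alpha^*\Phi^*,\qquad N=\alpha\tilde\beta^*+\alpha^*\tilde\beta-k\alpha(\alpha^*\Phi^*+\alpha^*\Phi).
\]
Thus $\tilde\ab_Y$ is a locally Lipschitz function of $(\Theta,\tilde\ab,\tilde\ab^*,\alpha^*\Phi,\alpha^*\Phi^*)$, and $\Theta_Y$ is one of $(\Theta,\tilde\ab^*,\alpha^*\Phi^*)$. Consequently,
\begin{align*}
|\Delta\Theta_Y|&\le C\big(|\Delta\Theta|+|\Delta\tilde\ab^*|+|\alpha^*|e(\tL)\big),\\
|\Delta\tilde\ab_Y|&\le C\big(|\Delta\Theta|+|\Delta\tilde\ab|+|\Delta\tilde\ab^*|+|\alpha^*|e(\tL)\big).
\end{align*}
On $L_j$ we have $\tilde\beta_+=-\tilde\beta_-+2k\Phi\alpha$ or $\tilde\beta_+=\tilde\beta_--2\alpha B_j'/c$. Hence
\[
|\Delta\tilde\ab_+|\le C\big(|\Delta\tilde\ab_-|+|\Delta\Theta|+|\alpha|e(\tL)\big).
\]
Let $\bar e=\|e\|_{L^2(0,\tau)}$. Within $\{\tL\le\tau\}$ we have $\int\alpha^{*2}e(\tL)^2dY\le\bar e^2$ on each vertical line. By \eqref{wall}, also $\int\alpha^2e(\tL)^2dX\le\bar e^2$ on each $L_j$.

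Let $n_1(s)$ and $n_2(s)$ be the two terms in $d(\tau)$, with the suprema restricted to $X+Y\le s$. The set $\{\tL\le\tau\}$ is symmetric and periodic. So on a vertical segment of length at most $\eta<1$ in $\{\tL\le\tau,\ X+Y\le s+\eta\}$, we have $\int|\Delta\tilde\ab^*|\,dY\le\sqrt\eta\,n_2(s+\eta)$. Integrating in $Y$ from the line $X+Y=s$ gives
\begin{align*}
n_1(s+\eta)&\le n_1(s)+C\sqrt\eta\,(n_1+n_2)(s+\eta)+C\bar e,\\
n_2(s+\eta)&\le Cn_2(s)+Cn_1(s+\eta)+C\sqrt\eta\,n_2(s+\eta)+C\bar e .
\end{align*}
Insert the first inequality in the second and fix $\eta$ small. Then $(n_1+n_2)(s+\eta)\le C(n_1+n_2)(s)+C\bar e$. A bounded number of steps proves the first claim.

By \eqref{time}, $\hat\tL\le C\tL$. Hence $\int_{-X}^Y|\Delta(\alpha^{*2})|\,dY'\le Cd(\tau)(\tL+\hat\tL)^{1/2}\le C\sqrt\tau\,d(\tau)$. The second claim follows from $\tL_Y=\alpha^{*2}$ and $\xL_Y=-c\alpha^{*2}$.
\end{proof}

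\section{Existence for the coupled system}\label{S3}

\subsection{The parabolic equation}
Let $\theta$ satisfy Definition \ref{def}(i). Then \eqref{uweak} is a linear equation for $u$. Its bilinear form is bounded, measurable in $t$, and coercive on $V_0$ modulo the $L^2$ norm. Its source lies in $L^2_{\rm loc}([0,\infty);V_0')$. By Lions' theorem \cite[Chapter 3]{LM} it has a unique solution in the class (iv), and
\begin{equation}\label{uenergy}
\frac12\frac d{dt}\|u\|_2^2+\int_I\sigma J^2dx+\nav\frac{u^2(t,j\pi)}{\lambda_j}=\int_IkJ\theta_t\,dx .
\end{equation}
Define
\[
v(t,x)=\int_0^xu_0\,dx'+\int_0^tJ(s,x)\,ds .
\]
Integrating \eqref{uweak} in time shows that $v_x=u$ and $v(t)-v(0)\in V_\infty$. It also shows that $\lambda_j\frac d{dt}v(t,j\pi)=(-1)^ju(t,j\pi)$ at Navier walls. Since $\sigma v_t=v_{xx}+k\theta_t$, we obtain
\begin{equation}\label{veq}
(v_t,\phi)_t+\int_Iv_x\phi_x\,dx=\int_Ik\theta_t\phi\,dx\qquad\text{for all }\phi\in V_\infty,
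\end{equation}
where
\[
(f,\phi)_t=\int_I\sigma(\theta(t,x))f\phi\,dx+\nav\lambda_jf(j\pi)\phi(j\pi),\qquad |f|_t^2=(f,f)_t .
\]
Here $v_t(t,j\pi)$ means $\frac d{dt}v(t,j\pi)$. Since $\|\sigma(\theta)_t\|_2\le C$, a time-dependent function $z$ satisfies
\begin{equation}\label{prod}
\frac d{dt}|z|_t^2\le2(z_t,z)_t+C\|z\|_2\|z\|_{H^1}.
\end{equation}

\begin{lemma}\label{par}
Suppose that $\theta$ satisfies Definition \ref{def}(i) and \eqref{two}. Then for $0<t\le T$,
\begin{equation}\label{Jest}
\|\sqrt s\,J\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}\le C,\qquad \int_0^t\|J\|_\infty\,ds\le Ct^{1/4},\qquad \|u(t)\|_{H^1}\le Ct^{-1/2}.
\end{equation}
Moreover, $(k\theta_t)_t$ is bounded by $C$ in $L^2(0,T;H^1(I)')$. The constant depends only on bounds for $T$, $\|u_0\|_2$, $\|F\|_{L^2((0,T)\times I)}$ and the constant in \eqref{two}. If $u_0\in V_0$, then $J\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $u\in L^\infty(0,T;H^1)$.
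\end{lemma}

\begin{proof}
Let $\phi(t,x)$ be smooth and vanish near $t=0$ and $t=T$. Test \eqref{weak} with $k(\theta)\phi\zeta_\ve$, where $\zeta_\ve=\min\{1,x/\ve,(\pi-x)/\ve\}$. By the last bound in \eqref{two}, the term containing $\zeta_\ve'$ is at most $C\|\phi\|_{L^2(0,T;L^\infty)}$. The terms quadratic in $\theta_t,\theta_x$ have coefficients bounded in $L^\infty(0,T;L^1)$. Letting $\ve\to0$, we get
\[
\Big|\iint k\theta_t\phi_t\,dx\,dt\Big|\le C\|\phi\|_{L^2(0,T;H^1)},
\]
which is the assertion on $(k\theta_t)_t$.

Let $D_\ve f=(f(t+\ve)-f(t))/\ve$ and $z=D_\ve v\in V_\infty$. By \eqref{veq},
\[
(z_t,z)_{t+\ve}+\|z_x\|_2^2=\int_I\big(D_\ve(k\theta_t)-JD_\ve\sigma\big)z\,dx .
\]
Using $\|D_\ve\sigma\|_2\le C$, \eqref{prod} and Young's inequality, we find
\begin{equation}\label{dq}
\frac d{dt}|z|_{t+\ve}^2+\|z\|_{H^1}^2\le C\big(\|z\|_2^2+\|J\|_2^2+\|D_\ve(k\theta_t)\|_{(H^1)'}^2\big).
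\end{equation}
By \eqref{uenergy} and the first step, both $|z|_{t+\ve}^2$ and the right side have integrals over $(0,T-\ve)$ bounded independently of $\ve$. Multiply by $t$, integrate, and let $\ve\to0$. This proves the first bound in \eqref{Jest}. The second follows from H\"older's inequality and
\[
\|J\|_\infty\le Cs^{-1/4}\|J\|_2^{1/2}\|\sqrt s\,J\|_{H^1}^{1/2}.
\]
The third follows from $u_x=\sigma J-k\theta_t$, and holds for every $t$ because $u$ is continuous in $L^2$.

If $u_0\in V_0$, integration by parts gives $|\int_Iu_0\phi_x\,dx|\le C|\phi|_t$ for $\phi\in V_\infty$. Testing \eqref{veq} with $\phi=v-v(0)$ then gives $\frac d{dt}|\phi|_t^2\le C|\phi|_t+C|\phi|_t^2$. Hence $|\phi|_t\le Ct$, so $|z(0)|_\ve\le C$. We may now integrate \eqref{dq} without the weight $t$.
\end{proof}

\subsection{Energy estimate}
Let $(\theta,\mu)$ be a conservative solution of \eqref{wave}, and put
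\[
E(t)=\tfrac14\mu^t(\T)+B_0(\theta(t,0))+B_1(\theta(t,\pi)).
\]
Integrate \eqref{balance} over a period. The cubic term is odd in $x$, so
\begin{equation}\label{wenergy}
E(t)+\int_0^t\!\!\int_I(b\theta_t^2+kF\theta_t)\,dx\,ds+\frac14\int_{[0,t]\times\T}b\,d\mus=E(0).
\end{equation}
By weak lower semicontinuity, $\frac14\mu^t(\T)\ge\frac12\int_I(\theta_t^2+c^2\theta_x^2)\,dx$ for every $t$. Adding \eqref{wenergy} with $F=J$ to the integral of \eqref{uenergy} proves \eqref{energy} for every conservative solution of \eqref{sys}.

\subsection{Construction of a solution}
Let $\rho_n(t,x)\ge0$ be a smooth kernel of integral one, even in $x$ and supported in $[1/n,2/n]\times[-1/n,1/n]$. A smooth $F$ determines $\theta$ by Lemmas \ref{smooth} and \ref{inverse}, and then $u$ and a stress $J[F]$ by \eqref{uweak}. Extend $J[F]$ evenly and periodically in $x$, and by zero to $t<0$.

The values of $\rho_n*J[F]$ for $t\le\tau+1/n$ depend only on those of $F$ for $t\le\tau$. So the iterates of $F\mapsto\rho_n*J[F]$ become stationary on each bounded time interval. We obtain $(u^n,\theta^n,\mu^n)$ with stress $J^n$ and smooth forcing $F^n=\rho_n*J^n$.

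By \eqref{wenergy} and \eqref{uenergy},
\[
E^n(t)\le E(0)+C\int_0^t\|F^n\|_2^2\,ds,\qquad \int_0^t\|F^n\|_2^2\,ds\le\int_0^t\|J^n\|_2^2\,ds\le C\|u_0\|_2^2+C\int_0^tE^n\,ds .
\]
Gronwall's inequality bounds $F^n$ in $L^2((0,T)\times I)$ for every $T$. Hence \eqref{two} and \eqref{Jest} hold uniformly in $n$. In particular $F^n$ is bounded in $L^1(0,T;C(\T))$, and Lemma \ref{apriori} bounds $\ab^n$ locally uniformly. Along a subsequence, $\theta^n$, $\Psi^n$ and $\Theta^n$ converge locally uniformly. So does $y^n$, since $\xL^n=y^n(\tL^n,X)$ and $|y^n_t|\le C_U$.

For $\tau>0$, the functions $\sigma(\theta^n)J^n$ are bounded in $L^2(\tau,T;H^1)$. Their time derivatives $J^n_{xx}+(k(\theta^n)\theta^n_t)_t$ are bounded in $L^2(\tau,T;H^{-1})$. Since $H^1(I)$ embeds compactly in $C(I)$, the Aubin--Lions lemma \cite{Sim} makes them precompact in $L^2(\tau,T;C(I))$. Together with the second bound in \eqref{Jest}, this gives a subsequence along which $J^n$, and hence $F^n$, converges to some $J$ in $L^1(0,T;C(\T))$ for every $T$.

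By \eqref{Phi}, $\Phi^n$ converges locally uniformly to $\Phi=\int_0^\tL J(s,y(s,X))\,ds$. Lemma \ref{wavestab} then shows that, along a further subsequence, $\ab^n(X,\cdot)$ converges locally uniformly for a.e.\ $X$. We can pass to the limit in \eqref{pos}, \eqref{jump} and the integral form of \eqref{ode}. The forcing term there is $\int k(\Theta^n)\alpha^n\,d_Y\Phi^n$, which converges because the $\Phi^n(X,\cdot)$ have uniformly bounded variation on bounded intervals.

The limit is thus a characteristic solution with forcing $J$, and Lemma \ref{inverse} gives (i)--(iii). Finally, \eqref{uweak} and the relation $J^n=g(\theta^n)u^n_x+h(\theta^n)\theta^n_t$ pass to the weak limit, which gives (iv). This proves existence. Part (b) of Theorem \ref{main} follows from Lemmas \ref{inverse} and \ref{par} and the energy estimate.

\section{Uniqueness and continuous dependence}\label{S4}

\subsection{Recovering the characteristic coordinates}
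We first show that every conservative solution comes from the semilinear system. The mass coordinate in Step 2 below and the weighted distance in Step 3 are adapted from \cite{BCZ}.

\begin{proposition}\label{recover}
Let $F$ and $w$ be as in Section \ref{S2}. Every conservative solution $(\theta,\mu)$ of \eqref{wave} is obtained, as in Lemma \ref{inverse}, from a characteristic solution with weight $w$.
\end{proposition}

\begin{proof}
We work on an arbitrary bounded time interval, and constants may depend on the solution. A subscript $\ve$ denotes convolution in $x$ with a standard mollifier $\rho_\ve$ supported in $[-\ve,\ve]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{comm}
|(cf)_\ve-cf_\ve|(t,x)\le C\|\theta_x(t)\|_{L^2(x-\ve,x+\ve)}\|f(t)\|_{L^2(x-\ve,x+\ve)} .
\end{equation}
For $f\in L^\infty_tL^2_{\rm loc}$, the right side is bounded and tends to zero pointwise.

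\smallskip
\emph{Step 1. Removing the wall terms.}
Let $\mathcal B(x,\theta)=(1-x/\pi)B_0(\theta)-(x/\pi)B_1(\theta)$ for $0<x<\pi$, extended as an odd periodic function of $x$. Put $r=\mathcal B_\theta/c$. Then $\mathcal B(j\pi\pm,\theta)=\pm B_j(\theta)$ and $r(j\pi\pm,\theta)=\pm B_j'/c$. Let $\varsigma(x)=\pm1$ change sign exactly at the strongly anchored walls. Set
\[
f_*=1-2rR+r^2,\qquad m^t=\mu^t+f_*\,dx,\qquad m=m^t\,dt .
\]
For a.e.\ $t$ we have $m^t=(1+(R-r)^2)\,dx+\mus^t$. By weak continuity, $m^t\ge dx$ for all $t$.

We claim that $\cL(\varsigma(R-r))$ and $\cL m$ contain no additional terms at the walls. For $f=1,\varsigma,r$, write
\[
\cL(fR)=\big[(f\theta_t)_t-(fc^2\theta_x)_x\big]+\big[(fc\theta_x)_t-(fc\theta_t)_x\big].
\]
For $f=1$ at a weakly anchored wall, \eqref{weak} shows that the first bracket has wall term $-2B_j'\delta_{j\pi}$. If $f$ is odd about the wall, the first bracket has no wall term. Indeed, it acts only on the odd part $\varphi^o$ of a test function, and $f\varphi^o$ is admissible in \eqref{weak} and vanishes at the wall.

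For the second bracket, write $fc=\mathcal A_\theta(x,\theta)$. Its wall term is $-\partial_t[\mathcal A]\,\delta_{j\pi}$, where $[\mathcal A]$ is the jump of $\mathcal A(x,\theta)$. This vanishes for $f=1$. It also vanishes for $f=\varsigma$, since $\theta$ is constant on a strongly anchored wall. For $f=r$ it equals $-2\partial_t[B_j(\theta)]\delta_{j\pi}$. Finally, $\cL(\varsigma r)$ has wall term $-2\varsigma B_j'\delta_{j\pi}$ at a weakly anchored wall and none at a strongly anchored one, and $\cL(r^2)$ has none. Comparison with \eqref{balance} proves the claim.

The product rule between the walls now gives $\cL(\varsigma(R-r))\in L^1_{\rm loc}$ and $\cL m=\tilde G-b\mus$. Here $\tilde G\in L^1_{\rm loc}$ and $|\tilde G|\le C(1+R^2)(1+S^2+|F|)$. Hence
\begin{equation}\label{meq}
\cL m=\varpi m,\qquad \varpi\in L^1_{\rm loc}(m),
\end{equation}
where $\varpi=-b$ on a Lebesgue null Borel set carrying $\mus$, and $|\varpi|\le C_1(1+S^2+\|F(t)\|_\infty)$ elsewhere. We take $C_1\ge C_U$.

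\smallskip
\emph{Step 2. The mass coordinate.}
Fix $\zeta\in C_c^\infty(\R)$ of integral one. Let $M(t,\cdot)$ be the right continuous primitive of $m^t$ with $\int\zeta M\,dx=0$. Then $\cG=M_t-cm$ satisfies $\cG_x=\varpi m$ and $\int\zeta\cG\,dx=-\int\zeta c\,dm^t$. So $\cG(t,\cdot)$ has locally bounded variation, and we take it right continuous.

Let $\chi(t,\cdot)$ be the generalized inverse of $M(t,\cdot)$. It is $1$-Lipschitz and maps Lebesgue measure to $m^t$. Define
\[
\tilde\cG(t,\xi)=\cG(t,0)+\int_{M(t,0)}^\xi\varpi(t,\chi(t,\xi'))\,d\xi' .
\]
Then $\tilde\cG(t,M(t,x))=\cG(t,x)$, and $|\tilde\cG|\le Q(t)(1+|\xi|)$ for some integrable $Q$. We claim that
\begin{equation}\label{chi}
\chi_t+\tilde\cG\chi_\xi=-c(\theta(t,\chi)).
\end{equation}
The inverse $\chi^\ve$ of $M_\ve$ is continuous and satisfies $|\chi^\ve-\chi|\le\ve$. Moreover,
\[
\chi^\ve_t=-\frac{(cm)_\ve}{m_\ve}(t,\chi^\ve)-\partial_\xi\int_0^{\chi^\ve}\cG_\ve\,dx .
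\]
Since $c(\theta)$ is continuous, the limit in distributions is $\chi_t=-c-\cG(t,\chi)\chi_\xi$. At almost every point where $\chi_\xi\ne0$ we have $\xi=M(t,\chi)$. This proves \eqref{chi}.

Carath\'eodory solutions of $\dot\xi=\tilde\cG(t,\xi)$ exist through every point, for all times. Let $\xi_1\le\xi_2$ be two of them on some time interval. Let $\varphi$ be $C^1$ in $x$, with $\varphi_x$ locally bounded and $\varphi_t\in L^1_tL^\infty_{\rm loc}$. By \eqref{chi} and $\tilde\cG_\xi=\varpi$,
\begin{equation}\label{leib}
\frac d{dt}\int_{\xi_1}^{\xi_2}\varphi(t,\chi)\,d\xi=\int_{\xi_1}^{\xi_2}(\varphi_t-c\varphi_x+\varpi\varphi)(t,\chi)\,d\xi .
\end{equation}

\smallskip
\emph{Step 3. The flow.}
Take $\varphi=\exp\big(-AM_\ve(t,-x)-\int_0^tQ_1\,ds\big)$. We have
\[
(\partial_t-c\partial_x)\big[M_\ve(t,-x)\big]\ge2C_Lm_\ve(t,-x)+\cG_\ve(t,-x).
\]
Given $A$ and a compact set, we can therefore choose an integrable $Q_1$, independent of $\ve$, such that on this set
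\[
(\varphi_t-c\varphi_x)/\varphi\le-2AC_Lm_\ve(t,-x)-C_1(1+\|F(t)\|_\infty).
\]
For Lebesgue almost every $(t,x)$, $\lim_\ve m_\ve(t,-x)\ge S^2(t,x)/C$. Fix $A$ large. Then the positive part of $|\varpi|+(\varphi_t-c\varphi_x)/\varphi$ tends to zero $m$-almost everywhere, and it is dominated by $|\varpi|$.

Apply \eqref{leib} to $\varphi$ and to $1/\varphi$. Both are bounded independently of $\ve$ on the compact set. Letting $\ve\to0$ gives
\[
C^{-1}(\xi_2-\xi_1)(s)\le(\xi_2-\xi_1)(t)\le C(\xi_2-\xi_1)(s)\qquad(s\le t).
\]
Thus solutions are unique, and they form a locally bi-Lipschitz flow.

Let $\xi(t,X)$ be the solution starting at $M(0,\bar x(X))$. Put $p=\xi_X$ and $y=\chi(t,\xi)$. Then $p$ is locally bounded and a.e.\ positive. The map $y(t,\cdot)$ is nondecreasing and locally Lipschitz, and it sends $p\,dX$ to $m^t$. Taking $\varphi=1$ and $\varphi=x$ in \eqref{leib} gives $p_t=\varpi p$ and $(yp)_t=(\varpi y-c)p$. Therefore
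\[
y_t=-c(\theta(t,y)),\qquad y(0,X)=\bar x(X),
\]
first for a.e.\ $X$ and then for all $X$ by continuity. If $\xi(t)$ is a solution, so is $\xi(t)+m^t(\T)$. Hence $y(t,X+\ell)=y(t,X)+2\pi$.

\smallskip
\emph{Step 4. Equations along the flow.}
Let $f$ be weakly continuous in $t$ with values in $L^2_{\rm loc}$, and let $\cL f\in L^1_{\rm loc}$. Differentiate the integral of $f_\ve$ between $y(t,X_1)$ and $y(t,X_2)$. The boundary terms are the commutators in \eqref{comm}. Letting $\ve\to0$ and changing variables, we obtain for each $t$ and a.e.\ $X$
\begin{equation}\label{transport}
f(t,y)\,y_X=f(0,\bar x)\,\bar x'+\int_0^t(\cL f)(s,y)\,y_X\,ds .
\end{equation}

Put $p_0=y_X$, $p_1=Rp_0$ and $p_2=p-f_*p_0$, so that $y(t,\cdot)$ sends $p_2\,dX$ to $\mu^t$. The restrictions of $p\,dX$ to $\{p_0>0\}$ and $\{p_0=0\}$ are sent to the absolutely continuous and singular parts of $m^t$. By Definition \ref{def}(ii), for a.e.\ $(t,X)$,
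\begin{equation}\label{pcond}
p_2=R^2p_0\ \text{ if }p_0>0,\qquad \kappa p_2=0\ \text{ if }p_0=0 .
\end{equation}
In particular, the $p_i$ are bounded and $p_1^2=p_0p_2$.

Apply \eqref{transport} to $f=1$, and to $R$ and $f_*$ multiplied by cutoffs vanishing near the walls. Together with $p_t=\varpi p$, this shows that for a.e.\ $X$, between wall crossings,
\begin{equation}\label{pode}
\partial_tp_0=G_0p_0,\qquad \partial_tp_1=G_1p_0,\qquad \partial_tp_2=G_2p_0-bp_2\mathbf 1_{\{p_0=0\}} .
\end{equation}
Next apply \eqref{transport} to $f=\varsigma(R-r)$. We find that $p_0$, $\varsigma(p_1-rp_0)$ and $p_2-2rp_1+r^2p_0=p-p_0$ are continuous across the walls. When $y$ crosses $j\pi$, the value of $r$ changes from $B_j'/c$ to $-B_j'/c$. Hence the matrix $\mathbf p=\left(\begin{smallmatrix}p_0&p_1\\p_1&p_2\end{smallmatrix}\right)$ jumps to $\mathcal R_j\mathbf p\mathcal R_j^T$.

\smallskip
\emph{Step 5. The coordinates $(X,Y)$.}
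Define $\tL(X,Y)$ by $y(\tL,X)+y(\tL,Y)=0$, and put
\[
\xL=y(\tL,X),\qquad \Theta=\theta(\tL,\xL),\qquad P_i=\frac{p_i(\tL,X)}{2c(\Theta)} .
\]
If $\xL=j\pi$, we use the value of $p_i$ before the crossing below $L_j$, and the value after it otherwise. The functions $\tL,\xL$ are locally Lipschitz, $\tL$ is nondecreasing in each variable, and the required symmetries hold.

Fix $Y$, and let $z(s)=-y(s,Y)$, a forward characteristic. Let $X_1<X_2$ and $t_i=\tL(X_i,Y)$. Differentiating $\theta_\ve(s,z(s))$ and using \eqref{comm}, we get
\[
\Theta(X_2,Y)-\Theta(X_1,Y)=\lim_{\ve\to0}\int_{t_1}^{t_2}R_\ve(s,z(s))\,ds
=\lim_{\ve\to0}\int\!\!\int_{t_1}^{t_2}p_1(s,X)\rho_\ve\big(z(s)-y(s,X)\big)\,ds\,dX .
\]
The function $z-y(\cdot,X)$ is $C^1$, with derivative at least $2C_L$, and its derivative at its zero is $2c(\Theta)$. So the limit is $\int_{X_1}^{X_2}P_1\,dX$ by dominated convergence. The only exceptional labels are those that meet $z$ at $t_1$, at $t_2$, or at one of the finitely many wall crossings of $z$. At each such time they form an interval on which $p_0=0$ a.e. They contribute nothing, because $p_1^2\le Cp_0$ and $p_0$ is continuous in time.

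Thus $\Theta_X=P_1$. The same limit with $1$ in place of $R$ gives $\tL_X=P_0$, and then $\xL=z(\tL)$ gives $\xL_X=cP_0$.

Since $\tL_Y=P_0^*$, a statement valid for a.e.\ $(t,X)$ is valid for a.e.\ $(X,Y)$ in $\{P_0^*>0\}$. Hence \eqref{pcond} gives \eqref{cond}, and \eqref{pode} gives \eqref{quad2} by the chain rule. So \eqref{quad} holds.

Finally, expand \eqref{ode} and replace $(\alpha^{*2},\alpha^*\beta^*,\beta^{*2})$ by $(P_0^*,P_1^*,P_2^*)$. This is a linear system for $\ab$, with coefficients integrable in $Y$. Solve it with the jumps \eqref{jump} and the prescribed initial values. Then $(\alpha^2,\alpha\beta,\beta^2)$ and $(P_0,P_1,P_2)$ both solve \eqref{quad}, regarded as a linear system with given $P_i^*$. They have the same jumps and initial values, so they coincide. This is the required characteristic solution.
\end{proof}

Let now $(u,\theta,\mu)$ be any conservative solution of \eqref{sys}. Test \eqref{balance} on $[0,T]$ with $\zeta\in C^1_c(-2\pi,2\pi)$. This gives $|\int c\zeta'\,d\mu|\le C\sup|\zeta|$. For an interval $E\subset[-\pi,\pi]$, choose $0\le\zeta\le2$ with $\zeta'\ge|E|^{-1}\mathbf 1_E-1$. Then $\int_0^T\mu^t(E)\,dt\le C|E|$, so \eqref{two} holds with some finite constant. Lemma \ref{par} gives $J\in L^1_{\rm loc}([0,\infty);C(\T))$, and Proposition \ref{recover} applies with $F=J$.

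The resulting bounds are in fact uniform. Indeed, \eqref{energy} controls $J$ in $L^2$. Lemmas \ref{inverse}, \ref{par} and \ref{apriori}, in this order, then give \eqref{two}, \eqref{Jest} and a supremum bound for $\ab$. The constants depend only on bounds for $T$, $\ell$ and the norms of the data.

\subsection{Comparison of two solutions}
Take two conservative solutions of \eqref{sys}. Represent them with the common weight
\[
w(x)=1+R_0^2(x)+R_0^2(-x)+\hat R_0^2(x)+\hat R_0^2(-x).
\]
We use the above bounds on $[0,T']$, where $T'=C_UT/C_L$. By \eqref{time}, $\hat\tL\le T'$ on $\{\tL\le T\}$. From now on constants are as in Theorem \ref{main}(c). Let $d$ and $e$ be as in Lemma \ref{wavestab}, and note that $d(0)\le Cd_0$ and $d(T)\le C$.

Fix $0<t\le T$. By Lemma \ref{wavestab} and $|\hat y_t|\le C_U$, there is a number $\varrho=C\sqrt t\,d(t)$ such that
\begin{equation}\label{shift}
|\Delta\tL|+|\Delta\xL|\le\varrho\ \text{ on }\{\tL=t\},\qquad \sup_X|\Delta y(t,X)|\le\varrho .
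\end{equation}
On $\{\tL=t\}$, the time $\hat\tL$ lies in the interval
\[
\Lambda=[t-\varrho,t+\varrho]\cap[C_Lt/C_U,\ C_Ut/C_L].
\]
By \eqref{wall} and the Cauchy--Schwarz inequality, $\hat\tL$ sends the measure $|\hat\alpha|\,dX$ on $L_0\cup L_1$ to a measure $\eta(s)\,ds$ with $\|\eta\|_{L^2(0,T')}\le C$. Put $W(s)=1+\|\hat J(s)\|_\infty+\eta(s)$. Let $\omega$ be $1$ plus the Hardy--Littlewood maximal function of $\sqrt s\,W\mathbf 1_{(0,T')}$. By \eqref{Jest} and the maximal inequality,
\begin{equation}\label{max}
\int_\Lambda W\,ds\le C\omega(t)d(t),\qquad \|\omega\|_{L^2(0,T)}\le C .
\end{equation}

The next lemma compares the two solutions at the same point $(t,x)$.

\begin{lemma}\label{euler}
For all $t\le T$, $\|\Delta\theta(t)\|_2\le Cd(t)$. For a.e.\ $t\le T$,
\[
\|\Delta(k\theta_t)(t)\|_{H^1(I)'}\le C\big(e(t)+\omega(t)d(t)\big).
\]
\end{lemma}

\begin{proof}
For $x\in I$ choose $(X,Y)$ with $\Psi(X,Y)=(t,x)$. Put $Y'=\hat Y^t(X)$ and $x'=\hat y(t,X)$. Then
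\[
|\Delta\theta(t,x)|\le d(t)+|\hat\Theta(X,Y)-\hat\Theta(X,Y')|+|\hat\theta(t,x')-\hat\theta(t,x)| .
\]
The last term is at most $\int_{x-\varrho}^{x+\varrho}|\hat\theta_x|$, whose $L^2$ norm in $x$ is at most $C\varrho$.

For $Y''$ between $Y$ and $Y'$, the point $\hat\Psi(X,Y'')$ is within $C\varrho$ of $(t,x)$. It lies on the forward characteristic $-\hat y(\cdot,Y'')$. Hence
\[
|Y-Y'|\le l(x):=\big|\{Y'':|\hat y(t,Y'')+x|\le C\varrho\}\big| .
\]
These labels lie in a bounded set, so Fubini's theorem gives $\int_Il\,dx\le C\varrho$. The square of the middle term is at most
\[
\Big|\int_Y^{Y'}\hat\alpha^{*2}\,dY''\Big|\,\Big|\int_Y^{Y'}\hat\beta^{*2}\,dY''\Big|\le C\varrho\,l(x).
\]
This proves the first estimate.

Extend $\phi\in H^1(I)$ evenly and periodically, and put $q=kc\alpha\beta$. By Lemma \ref{inverse}, for a.e.\ $t$,
\[
\int_Ik\theta_t\phi\,dx=\frac12\int_\T kR\phi\,dx=\int_0^\ell q(X,Y^t)\,\phi(y(t,X))\,dX .
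\]
The difference of these expressions for the two solutions is
\[
\int_0^\ell q(X,Y^t)\big(\phi(y)-\phi(\hat y)\big)dX+\int_0^\ell\Delta q(X,Y^t)\,\phi(\hat y)\,dX+\int_0^\ell\big(\hat q(X,Y^t)-\hat q(X,\hat Y^t)\big)\phi(\hat y)\,dX .
\]
In the first integral, $|q|\le C|\alpha|$ and $|\phi(y)-\phi(\hat y)|\le\int_{y-\varrho}^{y+\varrho}|\phi'|$. Since $y$ sends $2c\alpha^2dX$ to $dx$, this integral is at most $C\varrho\|\phi'\|_2$. The second is at most $C(d(t)+e(t))\|\phi\|_\infty$.

In the third, $\hat\tL\in\Lambda$ between $Y^t$ and $\hat Y^t$. By \eqref{quad},
\[
|\hat q_Y|\le C\hat\alpha^2+C(1+|\hat J|)\hat\alpha^{*2}=C\hat\tL_X+C(1+|\hat J|)\hat\tL_Y,
\]
and the jumps of $\hat q$ are at most $C|\hat\alpha|$. Integrate over $\{0\le X\le\ell,\ \hat\tL\in\Lambda\}$, taking the $X$-integral first in the term $\hat\tL_X$. The third integral is then at most $C\|\phi\|_\infty\int_\Lambda W\,ds$, and \eqref{max} finishes the proof.
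\end{proof}

It remains to estimate $e$. Define the bounded nondecreasing function
\[
\cD(t)=d_0+d(t)+\sup_{s\le t}\|\Delta v(s)\|_2+\|\Delta v\|_{L^2(0,t;H^1)} .
\]

\begin{lemma}\label{force}
For $0<t\le T$, $\ e(t)\le\|\Delta v(t)\|_\infty+C\omega(t)\cD(t)$.
\end{lemma}

\begin{proof}
Fix $X$. Let $\gamma(s)=\operatorname{dist}(y(s,X),2\pi\mathbb Z)\in I$ be the characteristic reflected at the walls. Then $\dot\gamma=\pm c$. In terms of $Y$, the sign depends only on the strip between consecutive lines $L_j$, so it is the same for both solutions.

Extend $v$ evenly and periodically. Since $v_t=J$ and $v_x=u$ belong to $L^1(0,T';C(I))$, the chain rule gives
\begin{equation}\label{Phiv}
\Phi=v\circ\Psi-v(0,\bar x(X))-\Gamma,\qquad \Gamma=\int_0^\tL u(s,\gamma)\dot\gamma\,ds .
\end{equation}
We have $\|\Delta v(0)\|_\infty\le Cd_0$. On $\{\tL=t\}$, by \eqref{Jest}, \eqref{shift} and \eqref{max},
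\[
|v\circ\Psi-\hat v\circ\hat\Psi|\le\|\Delta v(t)\|_\infty+\varrho\|\hat u(t)\|_\infty+\int_\Lambda\|\hat J\|_\infty\,ds\le\|\Delta v(t)\|_\infty+C\omega(t)d(t).
\]
So it suffices to prove $|\Delta\Gamma|\le C\cD(t)$ on $\{\tL=t\}$.

We first show that $U(t)=\int_0^tu(s,\gamma(s))\,ds$ satisfies
\begin{equation}\label{U}
|\Delta U(t)|\le C\cD(t).
\end{equation}
Let $\cK(\gamma,x)=x/\pi-\mathbf 1_{\{x>\gamma\}}$, and let $K$ be a primitive of $k$. Since $u_x=\sigma v_s-K(\theta)_s$,
\begin{equation}\label{urep}
u(s,\gamma)=\frac{v(s,\pi)-v(s,0)}\pi+\int_I\cK(\gamma,x)\sigma v_s\,dx-\int_I\cK(\gamma,x)K(\theta)_s\,dx .
\end{equation}
For continuous $f$ with $f_s\in L^1$ we have
\begin{equation}\label{parts}
\int_0^t\!\!\int_I\cK(\gamma,x)f_s\,dx\,ds=\Big[\int_I\cK(\gamma,x)f\,dx\Big]_0^t-\int_0^tf(s,\gamma)\dot\gamma\,ds .
\end{equation}
Also $\int_I|\Delta\cK|\,dx=|\Delta\gamma(s)|\le Cd(t)$ for $s\le t$, by \eqref{shift}. We integrate the three terms of \eqref{urep} over $(0,t)$ and compare them in turn.

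The first contributes at most $C\int_0^t\|\Delta v\|_\infty\,ds\le C\cD(t)$.

In the second, the difference of the integrands is
\[
\cK\,(\sigma\Delta v)_s-\cK\,\sigma(\theta)_s\,\Delta v+(\cK\,\Delta\sigma+\hat\sigma\,\Delta\cK)\hat J .
\]
Use \eqref{parts} for the first summand and $\|\sigma(\theta)_s\|_2\le C$ for the next. For the last, use Lemma \ref{euler} and $\int_0^T\|\hat J\|_\infty\,ds\le C$. The total is at most $C\cD(t)$.

To the third term apply \eqref{parts} with $f=K(\theta)$. By Lemma \ref{euler}, the brackets for the two solutions differ by at most $Cd(t)$. The remaining line integral equals $\int_{-X}^{Y^t}\pm K(\Theta)c(\Theta)\alpha^{*2}\,dY$. For the second solution the corresponding formula holds with the same upper limit $Y^t$, up to an error $C\varrho$. The difference is at most $Cd(t)$ by the definition of $d$. This proves \eqref{U}.

Now put $\mathcal U(Y)=U(\tL(X,Y))$ and $\hat{\mathcal U}(Y)=\hat U(\hat\tL(X,Y))$. By \eqref{U}, Lemma \ref{wavestab} and $\|\hat u(s)\|_\infty\le Cs^{-1/2}$, for $Y\le Y^t$,
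\[
|\Delta\mathcal U|\le C\cD(t)+C\big|\tL^{1/2}-\hat\tL^{1/2}\big|\le C\cD(t).
\]
The quantity $\Gamma$ is a sum of integrals $\pm\int c(\Theta)\,d\mathcal U$ over a bounded number of strips. On each strip,
\[
\int c\,d\mathcal U-\int\hat c\,d\hat{\mathcal U}=\int\Delta c\,d\mathcal U+\big[\hat c\,\Delta\mathcal U\big]-\int\Delta\mathcal U\,d\hat c .
\]
The total variations of $\mathcal U$ and of $\hat c=c(\hat\Theta)$ are at most $C$. Hence $|\Delta\Gamma|\le C\cD(t)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $z=\Delta v-\Delta v(0)$. Then $z(t)\in V_\infty$, $z(0)=0$, and $\|\Delta v(0)\|_{H^1}\le Cd_0$. Subtract the two equations \eqref{veq} and test with $z$:
\[
(z_t,z)_t+\|z_x\|_2^2=\int_I\big(\Delta(k\theta_t)\,z-\Delta\sigma\,\hat Jz-\Delta u_0\,z_x\big)\,dx .
\]
Put $\Omega=\omega^2+\|\hat J\|_2^2$, so that $\Omega\ge1$ and $\int_0^T\Omega\,dt\le C$. By \eqref{prod}, Lemma \ref{euler} and Young's inequality,
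\[
\frac d{dt}|z|_t^2+\|z\|_{H^1}^2\le Ce^2+C\Omega\cD^2 .
\]
Lemma \ref{force} and the inequality $\|z\|_\infty^2\le C\|z\|_2\|z\|_{H^1}$ give, for every $\ve>0$,
\[
e^2\le\ve\|z\|_{H^1}^2+C_\ve\Omega\cD^2 .
\]
Fix $\ve$ small and integrate. We obtain
\[
\sup_{s\le t}\|z\|_2^2+\int_0^t\big(\|z\|_{H^1}^2+e^2\big)\,ds\le C\int_0^t\Omega\cD^2\,ds .
\]
By Lemma \ref{wavestab}, $d(t)^2\le Cd_0^2+C\int_0^te^2\,ds$. Therefore
\[
\cD(t)^2\le Cd_0^2+C\int_0^t\Omega\cD^2\,ds,
\]
and Gronwall's inequality gives $\cD(T)\le Cd_0$.

Since $\Delta u=\Delta v_x$, this bound and Lemma \ref{euler} prove the first estimate in \eqref{lip}. The second follows by interpolation with the $H^1$ bounds for $\theta$ and $\hat\theta$. If $d_0=0$, then $d$ and $e$ vanish. The two characteristic solutions then coincide, so $\mu=\hat\mu$ as well. This completes the proof of Theorem \ref{main}. \qed

\section{An unbounded stress at the wall}\label{S5}

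\begin{proposition}\label{unb}
Let $c=g=h=1$ and $\gamma_1=2$, with $u=\theta=0$ at both walls. There is $\theta_0\in H^1$, compactly supported in $(0,\pi)$, such that the solution with $u_0=\theta_1=0$ has $J\notin L^\infty((0,1)\times I)$. For these data the initial stress is zero.
\end{proposition}

\begin{proof}
Choose $\theta_0$ so that
\[
\theta_0'(x)=(1-x)^{-1/2}|\log(1-x)|^{-1}\qquad\text{for }\tfrac12<x<1,
\]
with $\theta_0'$ bounded elsewhere. By Theorem \ref{main}, $J\in L^2(0,1;H^1)$. Inside $I$,
\[
(\partial_t-\partial_x+\tfrac12)(R+\tfrac12\theta)=(\partial_t+\partial_x+\tfrac12)(S+\tfrac12\theta)=\tfrac14\theta-J .
\]
Integrating along characteristics shows that $R$ and $S$ have traces in $L^2(0,1)$ at the walls, where $R+S=0$. It also gives
\[
\theta_x(t,0)=R(t,0)=e^{-t/2}\theta_0'(t)+O(1)\qquad(0<t<1).
\]
Differentiate \eqref{veq} in time and use the wave equation. We find that $Z=J+\theta\in L^2(0,1;H^1)$ is a variational solution of
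\[
Z_t-Z_{xx}=-J,\qquad Z_x=\theta_x\ \text{ at }x=0,\pi .
\]
The Neumann heat kernel of $I$ equals $(\pi t)^{-1/2}+O(1)$ at the pair of points $(0,0)$, and it is bounded at $(0,\pi)$. Duhamel's formula therefore gives, for a.e.\ $t\in(\frac12,1)$,
\[
J(t,0)=Z(t,0)=-\int_{1/2}^t\frac{e^{-s/2}\theta_0'(s)}{\sqrt{\pi(t-s)}}\,ds+O(1).
\]
Since $\int_{1/2}^1(1-s)^{-1}|\log(1-s)|^{-1}ds=\infty$, Fatou's lemma shows that the right side tends to $-\infty$ as $t\uparrow1$. As $J(t,\cdot)$ is continuous for a.e.\ $t$, the function $J$ is not essentially bounded.
\end{proof}

\end{document}
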